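\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{cl}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\E{\mathbb{E}} \def\PP{\mathbb{P}}
\def\eps{\varepsilon} \def\phi{\varphi} \def\om{\omega}
\def\cG{\mathcal{G}} \def\cR{\mathcal{R}}
\def\Tab{T_{\alpha,\beta}} \def\muab{\mu_{\alpha,\beta}}
\def\cod{{\tt i}} \def\Leb{\mathrm{Leb}}
\def\ba{\mathbf{a}} \def\bb{\mathbf{b}}
\def\Pf{\noindent\textbf{Proof: }}

\begin{document}

\title{A point is normal for almost all maps $\beta x+\alpha \bmod 1$\\
with parameters in a fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Tab(x)=\beta x+\alpha \bmod 1$ and let $\muab$ be its measure of maximal entropy.
Faller and Pfister proved that, if $(x,\alpha)\neq(0,0)$, the orbit of $x$ is
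$\muab$-normal for Lebesgue almost all $\beta$. We prove that Lebesgue measure can be
replaced by any non-atomic self-similar or self-conformal measure, and more generally by
any ergodic measure of positive dimension on a self-conformal set. No separation or
arithmetic condition is required. We also determine the analytic curves of parameters
along which the orbit of $0$ is almost everywhere normal. For generalized $\beta$-maps we
obtain the same almost sure normality for every $x\in(0,1]$, all signs and the whole range
of slopes. For fixed $\beta$, the method removes the Pisot hypothesis from the theorem on
$\beta$-normality of self-similar measures.
\end{abstract}

\section{Introduction}

Let $T$ be a Borel map of a compact metric space $X$ into itself. For $x\in X$ we write
$V_T(x)$ for the set of weak$^*$ limit points of the measures
$\frac1N\sum_{n<N}\delta_{T^nx}$. The entropy of an invariant probability measure $\nu$
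is denoted by $h(\nu)$.

\begin{df}
We call the orbit of $x$ under $T$ \textbf{$\mu$-normal} when $\mu$ is the only element of
$V_T(x)$.
\end{df}

Given a family of interval maps, each with a unique measure of maximal entropy, and a point
$x$, one may ask for which parameters the orbit of $x$ is normal for that measure. The basic
example is $\Tab(x)=\beta x+\alpha\bmod1$, with $(\alpha,\beta)$ in
$\cR:=[0,1)\times(1,\infty)$ and measure of maximal entropy $\muab$. Extending a theorem of
Schmeling \cite{Sc}, Faller and Pfister \cite{FP} showed that for $(x,\alpha)\ne(0,0)$ the
orbit of $x$ is $\muab$-normal for Lebesgue almost all $\beta$, and deduced that every $x$
is normal for Lebesgue almost all $(\alpha,\beta)$. Schnellmann \cite{S1,S2} and Persson
\cite{Pe} later treated families with non-linear branches, under a transversality condition
and further hypotheses; \cite{S2} also contains a law of the iterated logarithm. These
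theorems are about Lebesgue measure on the parameters. The exceptional set can have
Hausdorff dimension one \cite{Sc}, so they do not say whether a given Cantor set of
dimension less than one contains a single good parameter.

Our main result, Theorem \ref{th main} in section \ref{sec ab}, is that for
$(x,\alpha)\neq(0,0)$
$$
m\big(\{\beta>1:\ \text{the orbit of $x$ under $\Tab$ is not $\muab$-normal}\}\big)=0
$$
whenever $m$ is the image of an ergodic measure under the coding map of a smooth iterated
function system and has positive dimension. Lebesgue measure on an interval is one example.
Others are translates of the Cantor measure, Bernoulli convolutions, and ergodic
$\times p$-invariant measures of positive entropy. Theorem \ref{th plane} is a version for
self-similar measures in the plane $(\alpha,\beta)$. Theorem \ref{th curves} shows that the
exceptional curves constructed in \cite{FP} are the only obstruction to the normality of
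$0$ along an analytic curve. In section \ref{sec gen} we consider generalized
$\beta$-maps. For these, \cite{FP} treats only $x=1$, and leaves out small $\beta$ for the
map with two decreasing laps. Theorem \ref{th gen} removes both restrictions. All these
results come from section \ref{sec fam}, which deals with arbitrary families of maps of
constant slope. For analytic families transversality is proved there, not assumed.

Normality of typical points of a fractal has a long history when the map is \emph{fixed},
going back to Cassels, Schmidt and Host; see the survey \cite{Al}. Hochman and Shmerkin
\cite{HS} treated $\beta x\bmod 1$ for Pisot numbers $\beta$. Their separation condition was
removed in \cite{ABS,BKPW}, still for Pisot numbers, and the case of other bases is Problem
4.2 in \cite{Al}. Corollary \ref{cl fixed} covers all real $\beta>1$. An argument free of
arithmetic is indispensable here, since $m$-almost every $\beta$ is transcendental.

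The proof borrows several ideas. Comparing an orbit with conditional measures through
martingale differences, and averaging local entropies, are techniques of Hochman and
Shmerkin \cite{HS0,HS}. Stopping times are used to handle overlaps as in the work of Algom,
Rodriguez Hertz and Wang presented in \cite{Al}. The concluding entropy inequality is
modelled on Austin's proof \cite{Au} of the Shmerkin--Wu theorem \cite{Sh,Wu} on
Furstenberg's slicing conjecture: two points determine a slope, while the slope evolves with
zero entropy. What we add is a way to run this argument in parameter space, where the map
changes with the point and has no Markov structure, together with the transversality
estimate of Proposition \ref{prop trans}.

\section{Preliminaries}

We first describe the maps and their coding. Let $k\ge2$ and $0=a_0<a_1<\dots<a_k=1$.
Partition $[0,1]$ into intervals $I_0,\dots,I_{k-1}$, where $I_j$ has endpoints
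$a_j,a_{j+1}$; each interior point $a_j$ may be given to either neighbour. A \textbf{map of
constant slope} $\beta>1$ is a map $T:[0,1]\to[0,1]$ of the form
$$
T(x)=s_j\beta x+c_j\quad\text{on } I_j,\qquad s_j\in\{-1,1\}.
$$
Let $\Sigma_k=\{0,\dots,k-1\}^{\Z_+}$. All shifts are denoted by $\sigma$, and
$\om_{[i,j)}=\om_i\dots\om_{j-1}$. The coding $\cod(x)\in\Sigma_k$ lists the intervals
visited by the orbit of $x$, and $\Sigma_T$ is the closure of $\cod([0,1])$. For every
$\om\in\Sigma_k$ put
$$
\phi(\om):=-\sum_{n\ge0}s_{\om_0}\cdots s_{\om_n}\,c_{\om_n}\,\beta^{-n-1}.
$$
This function is continuous, $\phi(\sigma^n\cod(x))=T^nx$, and
$\phi(\sigma\om)=s_{\om_0}\beta\phi(\om)+c_{\om_0}$. Consequently
\begin{equation}\label{eq expand}
\om_{[0,n)}=\om'_{[0,n)}\ \Longrightarrow\
|\phi(\sigma^n\om)-\phi(\sigma^n\om')|=\beta^n|\phi(\om)-\phi(\om')| .
\end{equation}

\begin{lm}\label{lm count}
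There is a sequence $\eps_L\to0$, depending on $T$, such that for every interval $I$
$$
\#\{\om_{[0,L)}:\ \om\in\Sigma_T,\ \phi(\om)\in I\}\le(1+|I|\beta^L)\,e^{L\eps_L}.
$$
In particular $h(\nu)\le\log\beta$ for every invariant measure $\nu$ on $\Sigma_T$.
\end{lm}

\Pf The points whose coding begins with a given word of length $L$ form an interval of
length at most $\beta^{-L}$, possibly a point, which we call an $L$-cell if it is not
empty. If $\om\in\Sigma_T$, then $\phi(\om)$ lies in the closure of the cell of
$\om_{[0,L)}$. Fix $\ell$, and choose $\delta>0$ such that an interval of length at most
$\delta$ meets at most three $\ell$-cells. Let $I'$ have length $\delta\beta^{-L}$. For
$j\ell<L$, the map $T^{j\ell}$ sends the intersection of $I'$ with a $j\ell$-cell to an
interval of length at most $\delta$. By induction $I'$ meets at most
$3^{\lceil L/\ell\rceil}$ of the $L$-cells. The number to be estimated is therefore at most
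$\big(1+(|I|\beta^L+2)/\delta\big)3^{\lceil L/\ell\rceil}$, and $\ell$ is arbitrary. $\Box$

\medskip
We say that $x$ has \textbf{full entropy} under $T$ if $h(\nu)=\log\beta$ for all
$\nu\in V_\sigma(\cod(x))$. For $\Tab$ and for generalized $\beta$-maps, $\Sigma_T$ carries
exactly one invariant measure $\hat\mu$ of entropy $\log\beta$, and
$\mu=\hat\mu\circ\phi^{-1}$ is the measure of maximal entropy of $T$; see \cite{Ho,Go} and
\cite[sections 3 and 4]{FP}.\footnote{Our $\Sigma_T$ may exceed the shift space of \cite{FP}
by countably many codings of endpoints of cells. An ergodic measure of positive entropy
gives no mass to a countable set, so this makes no difference.} Since $\phi$ is continuous,
\emph{for these maps full entropy implies $\mu$-normality}.

Next we describe the measures on the parameters. Let $J$ be a compact interval and let
$f_e:J\to J$, $e\in\Lambda$, be finitely many maps with H\"older continuous derivatives and
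$0<|f_e'|<1$. Their images may overlap. For a word $w$ of length $q$ write
$f_w=f_{w_0}\circ\dots\circ f_{w_{q-1}}$. Let $\Omega=\Lambda^{\Z}$, and for $u\in\Omega$
let $\Pi u$ be the point common to the intervals $J_q(u):=f_{u_{[0,q)}}(J)$.

\begin{df}
A measure $m$ on $\R$ is \textbf{admissible} if $m=\rho\circ\Pi^{-1}$ for such a system and
an ergodic shift-invariant probability measure $\rho$ on $\Omega$, and if
$$
\liminf_{r\to0}\frac{\log m([y-r,y+r])}{\log r}>0\qquad\text{for $m$-almost all }y .
$$
\end{df}

By the mass distribution principle, sets of Hausdorff dimension zero are then $m$-null.
When $\rho$ is a Bernoulli measure with positive weights, $m$ is called self-conformal, and
self-similar if the $f_e$ are affine. Every non-atomic self-conformal measure is admissible.
Indeed, two intervals $f_w(J)$ of some common level are disjoint, and a short interval
misses one of them. So $M(r):=\sup_y m([y-r,y+r])$ satisfies $M(r)\le(1-p)M(Cr)$ for small
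$r$, with constants $p>0$ and $C>1$, and $M(r)$ decays like a power of $r$. An ergodic
$\times p$-invariant measure of positive entropy is admissible by the
Shannon--McMillan--Breiman theorem. Invertible affine maps preserve admissibility.

From now on an admissible measure comes with a fixed choice of $(f_e)$ and $\rho$. Put
$$
\tau(u):=-\log|f_{u_0}'(\Pi\sigma u)|,\qquad \tau_q:=\sum_{j<q}\tau\circ\sigma^j,\qquad
\chi:=\int\tau\,d\rho .
$$
By bounded distortion, $|J_q(u)|e^{\tau_q(u)}$ lies between two positive constants. Define
$$
D_q(u,y):=\frac{|f_w(y)-f_w(\Pi u)|}{|f_w'(\Pi u)|},\qquad w=u_{[-q,0)},\quad y\in J .
$$
The ratios $D_{q+1}/D_q$ tend to $1$ uniformly and exponentially fast, so $D_q$ converges
uniformly to a continuous function $D$ on $\Omega\times J$; this is Sullivan's limit
geometry. Bounded distortion gives
\begin{equation}\label{eq D}
D(u,y)\ge C^{-1}|y-\Pi u|,\qquad |D(u,y)-D(u,y')|\le C|y-y'| .
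\end{equation}
Moreover, if $u_{[0,q)}=u'_{[0,q)}$, then
\begin{equation}\label{eq zoom}
|\Pi u'-\Pi u|=e^{-\tau_q(u)}D_q(\sigma^qu,\Pi\sigma^qu').
\end{equation}

Let $Z$ be the compact quotient of $\Omega\times\R$ by the identification
$(u,\theta)\sim(\sigma u,\theta-\tau(u))$, with the suspension flow
$S_r[u,\theta]=[u,\theta+r]$. The restriction of $\chi^{-1}\rho\times\Leb$ to the fundamental
domain $\{0\le\theta<\tau(u)\}$ defines a probability measure $Q$ on $Z$, invariant and
ergodic for the flow. We call $\beta>1$ \textbf{resonant} if the single map
$S_{\log\beta}$ is not ergodic for $Q$. The next lemma collects standard facts.

\begin{lm}\label{lm flow}
(a) There are at most countably many resonant numbers.

(b) If $m$ is self-similar with ratios $r_e$, and $\log|r_e|/\log\beta$ is irrational for
some $e$, then $\beta$ is not resonant.

(c) For $\rho$-almost all $u$ and all non-resonant $\beta$,
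$\frac1N\sum_{n<N}\delta_{[u,n\log\beta]}\to Q$.
\end{lm}

\Pf Write $\lambda=\log\beta$. On the $S_\lambda$-invariant functions of $L^2(Q)$ the flow
acts as a circle group. So if $\beta$ is resonant, the flow has an eigenfunction of
frequency $\xi=2\pi j/\lambda$ with $j\in\Z\setminus\{0\}$. There are only countably many
frequencies, whence (a).

In case (b), such an eigenfunction gives a function $F$ on $\Omega$ with $|F|=1$ and
$F(\sigma u)=\zeta_{u_0}F(u)$, where $\zeta_e=e^{-i\xi\log|r_e|}$. Thus
$F(\sigma^{2M+1}u)\overline{F(u)}=\zeta_{u_0}\cdots\zeta_{u_{2M}}$. As $M\to\infty$, the
left side is within $o(1)$ in $L^1$ of a function that does not depend on $u_M$. Since
$\rho$ is Bernoulli, all $\zeta_e$ are equal. Their common value is an eigenvalue of a
Bernoulli shift, hence $1$. So $j\log|r_e|/\lambda\in\Z$ for all $e$, a contradiction.

For (c), take $u$ generic for $\rho$, so that $[u,0]$ is generic for the flow. A limit point
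$Q'$ of the averages is $S_\lambda$-invariant and satisfies
$\frac1\lambda\int_0^\lambda Q'\circ S_r^{-1}\,dr=Q$. As $Q$ is extremal among
$S_\lambda$-invariant measures, $Q'=Q$. $\Box$

\medskip
Finally we need the following form of the law of large numbers, used in the same way in
\cite{HS}.

\begin{lm}\label{lm mart}
Let $(\cG_n)$ be a filtration and $L\ge1$. If $X_n$ is $\cG_{n+L}$-measurable and
$\sup_n\E X_n^2<\infty$, then $\frac1N\sum_{n<N}\big(X_n-\E(X_n|\cG_n)\big)\to0$ almost
surely.
\end{lm}

\Pf Along each residue class modulo $L$ the terms are martingale differences bounded in
$L^2$, to which the strong law applies. $\Box$

\section{Normality in families of constant slope}\label{sec fam}

A \textbf{family} on an open interval $U$ consists of maps $T_t$ of constant slope and
points $x(t)\in[0,1]$, $t\in U$, such that $\beta,a_j,c_j,x$ are $C^1$ functions of $t$. The
number $k$, the signs and the assignment of the points $a_j$ do not depend on $t$. The
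family is \textbf{analytic} if these functions are real analytic. Let $\om(t)$ be the coding
of $x(t)$ under $T_t$, let $x_n(t)=T_t^nx(t)$, and put
$$
g_\om(t):=x(t)-\phi_t(\om)\quad(\om\in\Sigma_k),\qquad \Delta(t):=g_{\om(t)}'(t).
$$
Here $g_\om$ is differentiated with $\om$ held fixed. We have $g_{\om(t)}(t)=0$, and by
\eqref{eq expand}
\begin{equation}\label{eq param}
\om(t')_{[0,n)}=\om_{[0,n)}\ \Longrightarrow\
|x_n(t')-\phi_{t'}(\sigma^n\om)|=\beta(t')^n|g_\om(t')| .
\end{equation}
The inequality $\Delta(t)\neq0$ is the usual transversality condition. In an analytic
family we call $t$ \textbf{persistent} if $g_{\om(t)}$ vanishes identically. We begin by
showing that persistence is essentially the only reason for transversality to fail.

\begin{prop}\label{prop trans}
In an analytic family, the set of non-persistent $t$ with $\Delta(t)=0$ has Hausdorff
dimension zero.
\end{prop}

\Pf This set is a countable union of sets of the form
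$$
W=\{t\in V_0:\ g_{\om(t)}^{(j)}(t)=0\text{ for }0\le j\le p,\quad
|g_{\om(t)}^{(p+1)}(t)|\ge\eta\},
$$
where $V_0\subset U$ is a compact interval, $p\ge1$ and $\eta>0$. Termwise differentiation
shows that each $t$-derivative of $\phi_t(\om)$ and of $g_\om(t)$ is bounded on $V_0$,
uniformly in $\om$, and that for $n\geq1$
\begin{equation}\label{eq tail}
\om_{[0,n)}=\om'_{[0,n)}\ \Longrightarrow\
|g^{(p)}_\om(t)-g^{(p)}_{\om'}(t)|\le Cn^p\beta(t)^{-n}.
\end{equation}

Fix $\ell\geq1$. For a word $w$ of length less than $\ell$, compose the affine branches of
$T_t$ prescribed by $w$, regarded as maps of $\R$, and let $e_{w,j}(t)$ be the preimage of
$a_j(t)$ under this composition. The first $\ell$ symbols of the coding of $y$ under $T_t$
are determined by the signs, in $\{-,0,+\}$, of the numbers $y-e_{w,j}(t)$. The functions
$e_{w,j}$ are analytic and finite in number. Hence, up to finitely many points, $V_0$ is a
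countable union of compact intervals $V$ on which
\begin{itemize}
\item[(i)] any two of the $e_{w,j}$ are identical or have disjoint graphs;
\item[(ii)] $\log\beta_-\ge\frac9{10}\log\beta_+$, where $\beta_-=\min_V\beta$ and
$\beta_+=\max_V\beta$;
\item[(iii)] every $g_\om^{(p+1)}$ oscillates by at most $\eta/2$.
\end{itemize}
By (i), the points $(t,y)$ of a sufficiently small subset of $V\times[0,1]$ have at most
three different sign patterns, and so produce at most three words of length $\ell$.

Let $I\subset V$ be an interval of length at most $\delta$, with $\delta$ small, and put
$n=\lfloor 3\log(1/\delta)/(2\log\beta_+)\rfloor$. Suppose that $t,t'\in W\cap I$ and that
$\om(t),\om(t')$ have a common prefix of length $j\le n$. Since $p\ge1$, Taylor's formula
gives $|g_{\om(t)}(t')|\le C\delta^2$. By \eqref{eq param},
$$
|x_j(t')-x_j(t)|\le C\beta_+^j\delta^2+C\delta\le 2C\delta^{1/2}.
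$$
So, among the codings of parameters in $W\cap I$, a prefix of length $j\le n$ has at most
three continuations by $\ell$ symbols. At most $3^{\lceil n/\ell\rceil}$ prefixes of length
$n$ can therefore occur. If $t,t'\in W\cap I$ have the same one, then (iii), \eqref{eq tail}
and (ii) give
$$
\frac\eta2|t-t'|\le|g_{\om(t)}^{(p)}(t')|
=|g_{\om(t)}^{(p)}(t')-g_{\om(t')}^{(p)}(t')|\le Cn^p\beta_-^{-n}\le C'n^p\delta^{27/20}.
$$
Thus, for all small $\delta$, the set $W\cap I$ is covered by at most $3\delta^{-\kappa}$
intervals of length $\delta^{5/4}$, where $\kappa=3\log3/(2\ell\log\min_{V_0}\beta)$.

We iterate this with $\delta_i=\delta^{(5/4)^i}$. Since $\sum_{j<i}(5/4)^j\le4(5/4)^i$, the
set $W\cap V$ is covered by $O(3^i\delta_i^{-4\kappa})$ intervals of length $\delta_i$.
Hence $\dim_H(W\cap V)\le4\kappa$ for each $V$, and so $\dim_HW\le4\kappa$. Finally
$\kappa\to0$ as $\ell\to\infty$. $\Box$

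\medskip
We can now state the general theorem and its corollary.

\begin{theo}\label{th fam}
Consider a family on $U$ and an admissible measure $m$. For $m$-almost every $t\in U$ such
that $\Delta(t)\ne0$ and $\beta(t)$ is not resonant, $x(t)$ has full entropy under $T_t$.
\end{theo}

\begin{cl}\label{cl fam}
Consider an analytic family on $U$ in which $\beta$ is not constant, and an admissible
measure $m$. For $m$-almost every non-persistent $t\in U$, $x(t)$ has full entropy under
$T_t$.
\end{cl}

\noindent\textbf{Proof of the theorem:} The plan is as follows. For each $n$ we draw a second
parameter $t'$, within distance $\beta(t)^{-n}$ of $t$ and with the same first $n$ symbols.
The distance between $x_n(t')$ and $x_n(t)$ equals the rescaled distance between $t'$ and
$t$, multiplied by a factor $|\Delta|e^{\Theta}$. By non-resonance $\Theta$ has a bounded
density, so describing it to precision $\beta^{-L}$ requires entropy $L\log\beta$. We show
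that almost none of this entropy is supplied by the rescaled positions of $t$ and $t'$ and
the next $L$ symbols of $\om(t)$. It must then be supplied by the next $L$ symbols of
$\om(t')$, which have the same statistics as those of $\om(t)$.

We write $H$ for Shannon entropy and $\mathrm I$ for mutual information. It suffices to
treat $t$ in the interior of a compact interval $V\subset U$. For $t\notin V$ we replace
$T_t$ and $x(t)$ by their values at the nearest point of $V$. Then $\beta$ is Lipschitz on
$\R$ and bounded away from $1$ and $\infty$. Put $\lambda(u)=\log\beta(\Pi u)$.

\medskip
\emph{Step 1: a filtration.} Define
$$
q_n(u):=\min\Big\{q\ge0:\ |J_q(u)|\le\big(\max_{J_q(u)}\beta\big)^{-n}\Big\},\qquad
\theta_n(u):=n\lambda(u)-\tau_{q_n(u)}(u).
$$
The $q_n$ form a non-decreasing sequence of bounded stopping times for the coordinates
$u_0,u_1,\dots$. For large $n$, the intervals $J_{q_n}(u)$ and $J_{q_n-1}(u)$ have comparable
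and exponentially small lengths, so $\beta^n$ varies on them by a bounded factor. By
minimality of $q_n$, both lengths are comparable to $e^{-n\lambda(u)}$. Hence
$|\theta_n|\le C_0$ for a constant $C_0$, and
\begin{equation}\label{eq incr}
\big|\tau_{q_{n+L}-q_n}(\sigma^{q_n}u)-L\lambda(u)\big|\le2C_0 .
\end{equation}
In particular $q_{n+L}-q_n$ is bounded for fixed $L$ and tends to infinity with $L$,
uniformly in $n$ and $u$.

Let $\cG_n$ be the finite partition of $\Omega$ according to the two words $u_{[0,q_n(u))}$
and $\om(\Pi u)_{[0,n)}$. These partitions increase. Let $\cG_n(u)$ be the atom of $u$, and
let $\rho_{n,u}$ be $\rho$ conditioned on it. We apply Lemma \ref{lm mart} to the following
countably many sequences:
\begin{itemize}
\item[(1)] the indicator that $\sigma^n\om(\Pi u)$ begins with a given word;
\item[(2)] the indicator that $(\sigma^{q_n}u)_{[0,\infty)}$ begins with a given word;
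\item[(3)] $X_n(u)=-\log\rho_{n,u}(\cG_{n+L}(u))$, for a given $L$.
\end{itemize}
The sequence (3) is bounded in $L^2$, because an atom of $\cG_n$ contains a bounded number
of atoms of $\cG_{n+L}$. Its sum telescopes:
$$
\sum_{n<N}X_n(u)\ge-L\log\rho(\cG_N(u))-O(1)\ge-L\log\rho([u_{[0,q_N)}])-O(1),
$$
where $[w]$ is the cylinder of $w$ and $O(1)$ does not depend on $N$. By the ergodic theorem
$q_N/N\to\lambda(u)/\chi$. The Shannon--McMillan--Breiman theorem now gives, for almost all
$u$ and all $L$,
\begin{equation}\label{eq lea}
\liminf_{N\to\infty}\frac1N\sum_{n<N}H_{\rho_{n,u}}(\cG_{n+L})\ge L\,h(\rho)\lambda(u)/\chi .
\end{equation}

Fix $u$ for which these almost sure statements and Lemma \ref{lm flow}(c) hold. Assume that
$t=\Pi u$ is interior to $V$, that $\Delta:=\Delta(t)\ne0$, and that $\beta:=\beta(t)$ is not
resonant. Write $\lambda=\log\beta$ and $\phi=\phi_t$, and let $\nu\in V_\sigma(\om(t))$. By
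Lemma \ref{lm count}, we only have to prove $h(\nu)\ge\lambda$. From now on constants may
depend on $u$.

\medskip
\emph{Step 2: passage to the limit.} Choose $n$ uniformly in $\{0,\dots,N-1\}$, and then $u'$
with law $\rho_{n,u}$. Note that $q_n(u')=q_n(u)=:q_n$. The random vector
$$
\big(\sigma^{q_n}u,\ \theta_n(u),\ \sigma^n\om(t),\ \sigma^{q_n}u',\ \sigma^n\om(\Pi u')\big)
$$
takes values in a compact space. Along a suitable sequence of $N$ it converges in law to a
vector $(A,\Theta,B,A',B')$ in which $B$ has law $\nu$. Put $Y=(A,\Theta,B)$ and
$z=[A,\Theta]\in Z$. The limit has three properties.
\begin{itemize}
\item[(P1)] $B'$ has law $\nu$, and $A'_{[0,\infty)}$ has the same law as $A_{[0,\infty)}$.
In particular $B,B'\in\Sigma_{T_t}$ almost surely.
\item[(P2)] The law of $(z,B)$ is invariant under $S_\lambda\times\sigma$. The law of
$(A,\Theta)$ is at most $\chi^{-1}\rho\times\Leb$, and so the law of $A$ is at most $C\rho$.
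\item[(P3)] Almost surely $|\phi(B')-\phi(B)|=|\Delta|\,e^\Theta D(A,\Pi A')$.
\end{itemize}
Property (P1) is Lemma \ref{lm mart} for the sequences (1) and (2). For (P2), observe that
$[\sigma^{q_n}u,\theta_n(u)]=[u,n\lambda]$. The law of $(z,B)$ is thus a limit of empirical
measures of the continuous map $S_\lambda\times\sigma$, and $z$ has law $Q$ by Lemma
\ref{lm flow}(c). The identification defining $Z$ preserves $\rho\times\Leb$. So the image in
$Z$ of a Borel set $F\subset\Omega\times\R$ has $Q$-measure at most
$\chi^{-1}(\rho\times\Leb)(F)$, which gives the stated bound.

For (P3), let $t'=\Pi u'$, so that $|t'-t|\le\beta^{-n}$. As $n\to\infty$, uniformly in $u'$,
we have $\beta(t')^n/\beta^n\to1$, $\sup|\phi_{t'}-\phi|\to0$ and
$g_{\om(t)}(t')=(\Delta+o(1))(t'-t)$. Formulas \eqref{eq param} and \eqref{eq zoom} yield
$$
|\phi(\sigma^n\om(t'))-\phi(\sigma^n\om(t))|
=|\Delta|\,e^{\theta_n(u)}D(\sigma^{q_n}u,\Pi\sigma^{q_n}u')+o(1),
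$$
and (P3) follows by continuity.

For a large integer $L$ we now set $K=\lceil L\lambda/\chi\rceil$ and
$$
\bb=B_{[0,L)},\qquad \bb'=B'_{[0,L)},\qquad \ba'=A'_{[0,K)},\qquad
\vartheta=\lfloor\beta^L\Theta\rfloor .
$$
Let $r=|f_{\ba'}(J)|$ and $R=|\tau_K(A')-L\lambda|$. By (P1) and (P2), the law of
$A'_{[0,\infty)}$ has a bounded density with respect to the corresponding marginal of
$\rho$. The $L^1$ forms of the ergodic theorem and of the Shannon--McMillan--Breiman theorem
therefore give, as $L\to\infty$,
\begin{equation}\label{eq R}
\E R=o(L),\qquad r\le C\beta^{-L}e^R,\qquad
H(\ba')\le-\E\log\rho([\ba'])=h(\rho)K+o(L).
\end{equation}

\medskip
\emph{Step 3: the word $\ba'$ is almost independent of $Y$.} We claim that
\begin{equation}\label{eq indep}
\mathrm I(\ba';Y)=o(L).
\end{equation}
Fix $L$. Let $H_n$ be the entropy, under $\rho_{n,u}$, of the pair of words
$u'_{[q_n,q_n+K)}$ and $\om(\Pi u')_{[n,n+L)}$. The atom $\cG_{n+L}(u')$ is determined by this
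pair together with the possibly empty word $u'_{[q_n+K,\,q_{n+L}(u'))}$. Since $q_{n+L}$ is a
stopping time, this last word ranges over a prefix-free set once the pair is known. Its
conditional entropy is therefore at most $\log\#\Lambda$ times its mean length. For large
$n$ we have $L|\lambda(u')-\lambda|\le1$, and \eqref{eq incr} bounds the length by
$C(1+|\tau_K(\sigma^{q_n}u')-L\lambda|)$, with $C$ independent of $L$. From \eqref{eq lea}
we get, along our sequence of $N$,
$$
\liminf_N\frac1N\sum_{n<N}H_n\ge L\,h(\rho)\lambda/\chi-C(1+\E R)=h(\rho)K-o(L).
$$
Before the limit is taken, the first three coordinates of our random vector are functions
of $n$. So the entropy of the pair of words, conditioned on any finite partition of the
space of these coordinates, is at least $\frac1N\sum_{n<N}H_n$. This inequality passes to
the limit if the boundaries of the partition are null for the law of $Y$. Taking an
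increasing generating sequence of such partitions, we obtain
$$
H(\ba',\bb'\,|\,Y)\ge h(\rho)K-o(L).
$$
On the other hand, once $Y$ and $\ba'$ are known, (P3) and \eqref{eq D} confine $\phi(B')$
to two intervals of length $Cr$. Since $B'\in\Sigma_{T_t}$, Lemma \ref{lm count} and
\eqref{eq R} give
$$
H(\bb'\,|\,Y,\ba')\le\E\log(2+Ce^R)+L\eps_L=o(L).
$$
Hence $H(\ba'|Y)\ge h(\rho)K-o(L)$. With the bound on $H(\ba')$ in \eqref{eq R}, this proves
\eqref{eq indep}.

\medskip
\emph{Step 4: the two orbits determine $\Theta$.} We claim that
\begin{equation}\label{eq recover}
H(\vartheta\,|\,A,\bb,\ba',\bb')=o(L).
\end{equation}
Fix $0<\eps<1/2$ and put $\delta_L=\beta^{-\eps L}$. We first show that
\begin{equation}\label{eq sep}
\PP(|\Pi A'-\Pi A|\le\delta_L)\to0 .
\end{equation}
For $\kappa>0$ let $G_L=\{y:\ m([y-2\delta_L,y+2\delta_L])\le e^{-\kappa L}\}$. The event
$$
F_L=\{\Pi A\in G_L,\ \ r\le\delta_L,\ \ \mathrm{dist}(\Pi A,f_{\ba'}(J))\le\delta_L\}
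$$
depends only on $(Y,\ba')$ and implies $|\Pi A'-\Pi A|\le2\delta_L$. The law of $\Pi A'$ is at
most $Cm$. So under the product of the laws of $Y$ and $\ba'$ this event has probability
$p_0\le Ce^{-\kappa L}$. Relative entropy decreases when we pass to the partition
$\{F_L,F_L^c\}$, which gives
$$
\PP(F_L)\log(1/p_0)\le \mathrm I(\ba';Y)+\log2 .
$$
Thus $\PP(F_L)\to0$ by \eqref{eq indep}. Also $\PP(r>\delta_L)\to0$ by \eqref{eq R}. The upper
limit of the probability in \eqref{eq sep} is therefore at most $C\limsup_Lm(G_L^c)$. Since
$m$ is admissible, this tends to $0$ as $\kappa\to0$, and \eqref{eq sep} follows.

By \eqref{eq sep} and \eqref{eq R}, the event
$$
F_L'=\{|\Pi A'-\Pi A|>\delta_L,\ \ r\le\beta^{-(1-\eps)L}\}
$$
has probability tending to $1$. On $F'_L$, both $D(A,\Pi A')$ and $|\phi(B')-\phi(B)|$ are
at least $C^{-1}\delta_L$, by \eqref{eq D} and (P3). The data $(A,\bb,\ba',\bb')$ determine
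the first quantity up to $C\beta^{-(1-\eps)L}$ and the second up to $2\beta^{-L}$. Taking
logarithms in (P3), we see that they determine $\Theta$ up to $C\beta^{-(1-2\eps)L}$. This
leaves at most $C\beta^{2\eps L}$ values for $\vartheta$. In any case $\vartheta$ takes at
most $C\beta^L$ values. Hence
$$
H(\vartheta\,|\,A,\bb,\ba',\bb')\le2\eps\lambda L+(1-\PP(F'_L))\lambda L+O(1).
$$
As $\eps$ is arbitrary, \eqref{eq recover} holds.

\medskip
\emph{Step 5: one orbit says almost nothing about $\Theta$.} We claim that
\begin{equation}\label{eq free}
H(\vartheta\,|\,A,\bb)\ge\lambda L-o(L).
\end{equation}
Let $\psi$ be the density of the law of $A$ with respect to $\rho$. By (P2),
$\psi(A)\,\PP(\vartheta=j\,|\,A)\le\chi^{-1}\beta^{-L}$ for all $j$. Since
$\E\log\psi(A)\ge0$, we get $H(\vartheta|A)\ge\lambda L+\log\chi$. Moreover
$$
H(\vartheta|A)-H(\vartheta|A,\bb)=\mathrm I(\vartheta;\bb\,|\,A)\le H(\bb|A)-H(\bb|A,\Theta),
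$$
so it suffices to show that the last difference is $o(L)$.

By the invariance in (P2), $v_L:=H(B_{[0,L)}|z)$ is subadditive. Let $v=\lim v_L/L$. A point
of $Z$ has a bounded number of representatives in $\Omega\times[-C_0,C_0]$, so
$$
H(\bb|A,\Theta)\ge v_L-O(1)=vL+o(L).
$$
To bound $H(\bb|A)$, let $\xi_M$ be the finite partition of $Z$ which records
$w_{[-M,M)}$ and $\lfloor2^M\theta\rfloor$, where $(w,\theta)$ is the representative in the
fundamental domain. These partitions increase to the Borel $\sigma$-algebra. Along an orbit
segment of the flow of duration $2C_0$, the atom of $\xi_M$ changes at most $C_M$ times.
Fix $\ell$ and $M$. When $A$ is given and $\Theta$ runs through $[-C_0,C_0]$, the list of
atoms
$$
\xi_M(S_{j\ell\lambda}z),\qquad 0\le j<\lceil L/\ell\rceil,
$$
therefore takes only $O(L)$ values. Cut $\bb$ into blocks of length $\ell$ and condition the
$j$th block on the $j$th atom of this list. By the invariance in (P2),
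$$
H(\bb|A)\le O(\log L)+\lceil L/\ell\rceil\,H\big(B_{[0,\ell)}\,|\,\xi_M(z)\big).
$$
Divide by $L$, and let $L$, then $M$, then $\ell$ tend to infinity. We find
$\limsup_LH(\bb|A)/L\le v$, which proves \eqref{eq free}.

\medskip
\emph{Step 6: conclusion.} Since $A$, $\bb$ and $\vartheta$ are functions of $Y$, we have
$\mathrm I(\vartheta;\ba'\,|\,A,\bb)\le \mathrm I(\ba';Y)$. Therefore
\begin{align*}
H(\bb')&\ge H(\vartheta\,|\,A,\bb,\ba')-H(\vartheta\,|\,A,\bb,\ba',\bb')\\
&\ge H(\vartheta\,|\,A,\bb)-\mathrm I(\ba';Y)-H(\vartheta\,|\,A,\bb,\ba',\bb')
\ \ge\ \lambda L-o(L)
\end{align*}
by \eqref{eq free}, \eqref{eq indep} and \eqref{eq recover}. As $B'$ has law $\nu$, we conclude
that $h(\nu)=\lim_LH(\bb')/L\ge\lambda$. $\Box$

\medskip
\noindent\textbf{Proof of the corollary:} A non-constant analytic function takes each value
at most countably often. By Lemma \ref{lm flow}(a), $\beta(t)$ is resonant for at most
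countably many $t$. By Proposition \ref{prop trans}, the non-persistent $t$ with
$\Delta(t)=0$ form a set of dimension zero. Both sets are $m$-null, and the theorem
applies. $\Box$

\section{Normality for $\beta x+\alpha\bmod1$ on fractals and on curves}\label{sec ab}

We define $\Tab$ on $[0,1)$ as the fractional part of $\beta x+\alpha$, and at $1$ by
continuity from the left. It is a map of constant slope with $k=\lceil\alpha+\beta\rceil$,
$a_j=(j-\alpha)/\beta$ for $0<j<k$, $s_j=1$ and $c_j=\alpha-j$. Thus
\begin{equation}\label{eq g}
g_\om=x+\sum_{n\ge0}\frac{\alpha-\om_n}{\beta^{n+1}}
=x+\frac\alpha{\beta-1}-\sum_{n\ge0}\frac{\om_n}{\beta^{n+1}} .
\end{equation}
Along an analytic curve of parameters, $k$ is locally constant outside a discrete set. Such
a set is null for admissible measures, so we may apply section \ref{sec fam} on each of the
remaining intervals. We do this without further mention. Varying $\beta$ gives the main
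theorem; varying $x$ or $\alpha$ gives a second corollary of Theorem \ref{th fam}.

\begin{theo}\label{th main}
Let $m$ be admissible, and let $x\in[0,1]$ and $\alpha\in[0,1)$ with $(x,\alpha)\ne(0,0)$.
For $m$-almost every $\beta>1$, the orbit of $x$ under $\Tab$ is $\muab$-normal.
\end{theo}

\begin{cl}\label{cl fixed}
Let $m$ be admissible and let $\beta>1$ be non-resonant. This holds in particular if $m$ is
a non-atomic self-similar measure and $\log|r_e|/\log\beta$ is irrational for one of its
ratios $r_e$. Then the orbit of $x$ under $\Tab$ is $\muab$-normal

(a) for every $\alpha\in[0,1)$ and $m$-almost every $x\in[0,1]$;

(b) for every $x\in[0,1]$ and $m$-almost every $\alpha\in[0,1)$.
\end{cl}

\noindent\textbf{Proof of the theorem:} Take $t=\beta$. By \eqref{eq g}, $g_\om$ is a power
series in $1/\beta$ whose first two coefficients are $x$ and $\alpha-\om_0$. If it vanishes
on an interval, then $x=0$ and $\alpha$ is an integer, so $(x,\alpha)=(0,0)$. Hence no
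parameter is persistent. Corollary \ref{cl fam} gives full entropy almost everywhere, and
full entropy implies normality. $\Box$

\medskip
\noindent\textbf{Proof of the corollary:} By \eqref{eq g}, $\Delta=1$ when $t=x$ and
$\Delta=1/(\beta-1)$ when $t=\alpha$. Apply Theorem \ref{th fam} and Lemma
\ref{lm flow}(b). $\Box$

\medskip
For example, the orbit of $1$ under $\beta x\bmod1$ is normal for almost every $\beta$ in the
middle-third Cantor set built on $[1,2]$. Using the maps $1/(1+y)$ and $1/(2+y)$ on
$[1/3,1]$, we see that it is also normal for uncountably many $\beta$ all of whose partial
quotients are $1$ or $2$. Lebesgue measure is self-similar both with ratio $1/2$ and with
ratio $1/3$, so for this measure Corollary \ref{cl fixed} holds for every $\beta>1$.

Positive dimension alone would not suffice in Theorem \ref{th main}. The $\beta$ for which
the orbit of $1$ under $\beta x\bmod 1$ stays away from $0$ form a set of Hausdorff
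dimension one \cite{Sc}. By Frostman's lemma, this set carries measures of dimension
arbitrarily close to one. The hypothesis on $\beta$ in Corollary \ref{cl fixed} cannot be
omitted either, as the Cantor measure with $\beta=3$ and $\alpha=0$ shows.

We turn to measures on the plane. The next theorem contains the statement of \cite{FP} for
planar Lebesgue measure, and applies as well to the Sierpi\'nski gasket and carpet.

\begin{theo}\label{th plane}
Let $m$ be a self-similar measure on $\R^2$, defined by maps $f_e(y)=r_ey+b_e$ with
$0<|r_e|<1$ and positive weights, and not supported on a line. Let $x\in[0,1]$. For
$m$-almost every $(\alpha,\beta)\in\cR$, the orbit of $x$ under $\Tab$ is $\muab$-normal.
\end{theo}

\Pf Every orthogonal projection of $m$ onto a line is a self-similar measure with the same
ratios and weights. It is not a Dirac mass, hence is non-atomic and admissible. So lines
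are $m$-null. We discard the countably many lines on which $\alpha=0$, $\alpha+\beta\in\Z$, or
$\beta$ is resonant.

We follow the proof of Theorem \ref{th fam} with $t=(\alpha,\beta)$. Now $V$ is a compact
rectangle on which $k$ is constant, $J$ is a closed disc mapped into itself by all $f_e$,
lengths are diameters, and $\tau(u)=-\log|r_{u_0}|$. The vector $\Delta$ is the gradient of
$g_{\om(t)}$ at $t$. It is not zero, since its first component is $1/(\beta-1)$. Step 1 and
the proofs of (P1) and (P2) are unchanged. Formula \eqref{eq zoom} is replaced by
$\Pi u'-\Pi u=\pm e^{-\tau_q(u)}(\Pi\sigma^qu'-\Pi\sigma^qu)$, so the computation in Step 2
gives
$$
|\phi(B')-\phi(B)|=e^\Theta\,|\langle\Delta,\Pi A'-\Pi A\rangle| .
$$
This is exactly (P3) for the system on the line obtained by projecting onto the direction of
$\Delta$. That system has the same $\rho$ and $\tau$, and defines an admissible measure. The
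rest of the proof applies with this projected system. $\Box$

\medskip
Finally we consider the orbit of $0$ along curves. If $\om$ is the coding of $0$ for some
parameter in $\cR$, let $\Gamma_\om$ be the set of all parameters for which $0$ has this
coding. Lemma 4 and Theorem 4 of \cite{FP} state that
$$
\Gamma_\om=\{(\alpha_\om(\beta),\beta):\ \beta\in I_\om\},\qquad
\alpha_\om(\beta)=(\beta-1)\sum_{n\ge0}\om_n\beta^{-n-1},
$$
where $I_\om$ is $(\beta_\om,\infty)$ or $[\beta_\om,\infty)$, and that the orbit of $0$ is
normal at no more than one point of $\Gamma_\om$. We prove a converse. Segments on which
$\beta$ is constant are covered by Corollary \ref{cl fixed}(b).

\begin{theo}\label{th curves}
Let $t\mapsto(\alpha(t),\beta(t))\in\cR$ be analytic on an open interval $U$, with $\beta$
not constant. The following are equivalent.

(i) The orbit of $0$ is $\mu_{\alpha(t),\beta(t)}$-normal for Lebesgue almost every $t\in U$.

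(ii) For every admissible $m$, this holds for $m$-almost every $t\in U$.

(iii) No open subinterval of $U$ is mapped into a single curve $\Gamma_\om$.
\end{theo}

\Pf Clearly (ii) implies (i). An interval mapped into $\Gamma_\om$ contains at most countably
many normal parameters, so (i) implies (iii).

Assume (iii) and work on an interval where $k$ is constant. By Corollary \ref{cl fam}, it is
enough to show that there are at most countably many persistent parameters. If $t$ is
persistent and $\om=\om(t)$, then \eqref{eq g} gives $\alpha(t')=\alpha_\om(\beta(t'))$ for
all $t'$ in the interval. Since $\beta$ is not constant, this identity determines $\om$. So
all persistent parameters have the same coding $\om$ and satisfy $\beta(t)\ge\beta_\om$. If
the inequality were strict for one of them, a neighbourhood of it would be mapped into
$\Gamma_\om$. Hence they all belong to the countable set $\{t:\beta(t)=\beta_\om\}$. $\Box$

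\section{Normality of every point for generalized $\beta$-maps}\label{sec gen}

Fix $k\ge2$ and signs $s_0,\dots,s_{k-1}$. For $\beta\in(k-1,k)$, the generalized $\beta$-map
$T_\beta$ of G\'ora \cite{Go} is the map of constant slope $\beta$ with $a_j=j/\beta$ for
$j<k$ and
$$
c_j=-j\quad\text{if } s_j=1,\qquad c_j=j+1\quad\text{if } s_j=-1 .
$$
Any fixed assignment of the points $a_j$ may be used. Let $\mu_\beta$ be the measure of
maximal entropy. For $x=1$ and Lebesgue measure, almost sure normality is due to Bruin
\cite{Br} for tent maps and to Faller and Pfister \cite{FP} for general signs. For the signs
$(-1,-1)$ their result requires $\beta>\beta_0$, with $\beta_0\approx1.27$ obtained by
computer. Both restrictions in \cite{FP} come from an estimate on the separation of orbits,
whose role is played here by Proposition \ref{prop trans}.

\begin{theo}\label{th gen}
Let $k\geq2$ and the signs be arbitrary, let $x\in(0,1]$, and let $m$ be admissible. For
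$m$-almost every $\beta\in(k-1,k)$, the orbit of $x$ under $T_\beta$ is $\mu_\beta$-normal.
\end{theo}

\Pf With $t=\beta$ the family is analytic. The $c_j$ do not depend on $\beta$, so $g_\om$ is
a power series in $1/\beta$ with constant term $x\neq0$. No parameter is persistent, and
Corollary \ref{cl fam} gives full entropy, hence normality. $\Box$

\medskip
The remaining point $x=0$ is fixed if $s_0=1$. If $s_0=-1$ it is mapped to $1$, and the
theorem holds for it too.

\begin{thebibliography}{99}
\bibitem{Al} A. Algom, Recent progress on pointwise normality of self-similar measures,
arXiv:2504.18192.
\bibitem{ABS} A. Algom, S. Baker and P. Shmerkin, On normal numbers and self-similar
measures, \emph{Adv. Math.} 399 (2022); arXiv:2111.10082.
\bibitem{Au} T. Austin, A new dynamical proof of the Shmerkin--Wu theorem,
\emph{J. Mod. Dyn.} 18 (2022), 1--11.
\bibitem{BKPW} B. B\'ar\'any, A. K\"aenm\"aki, A. Py\"or\"al\"a and M. Wu, Scaling limits of
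self-conformal measures, arXiv:2308.11399.
\bibitem{Br} H. Bruin, For almost every tent map, the turning point is typical,
\emph{Fund. Math.} 155 (1998).
\bibitem{FP} B. Faller and C.-E. Pfister, A point is normal for almost all maps
$\beta x+\alpha \bmod 1$ or generalized $\beta$-transformations, \emph{Ergodic Theory
Dynam. Systems} 29 (2009). Numbering as in arXiv:0806.2922.
\bibitem{Go} P. G\'ora, Invariant densities for generalized $\beta$-maps, \emph{Ergodic
Theory Dynam. Systems} 27 (2007).
\bibitem{HS0} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal
measures, \emph{Ann. of Math.} 175 (2012).
\bibitem{HS} M. Hochman and P. Shmerkin, Equidistribution from fractal measures,
\emph{Invent. Math.} 202 (2015).
\bibitem{Ho} F. Hofbauer, Maximal measures for simple piecewise monotonic transformations,
\emph{Z. Wahrsch. Verw. Gebiete} 52 (1980).
\bibitem{Pe} T. Persson, Typical points and families of expanding interval mappings,
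arXiv:1505.07211.
\bibitem{Sc} J. Schmeling, Symbolic dynamics for $\beta$-shifts and self-normal numbers,
\emph{Ergodic Theory Dynam. Systems} 17 (1997).
\bibitem{S1} D. Schnellmann, Typical points for one-parameter families of piecewise
expanding maps of the interval, arXiv:0911.5411.
\bibitem{S2} D. Schnellmann, Law of iterated logarithm and invariance principle for
one-parameter families of interval maps, arXiv:1309.2116.
\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures,
and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019).
\bibitem{Wu} M. Wu, A proof of Furstenberg's conjecture on the intersections of $\times p$-
and $\times q$-invariant sets, \emph{Ann. of Math.} 189 (2019).
\end{thebibliography}

\end{document}
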